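\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rZ}{\mathrm{Z}}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Classification of Quasi del Pezzo Homomorphisms]{A Short Proof of the Classification of Quasi del Pezzo Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

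\begin{abstract}
We give a short, self-contained proof of Harder and Thompson's classification of quasi del Pezzo homomorphisms of pseudolattices. The main step uses the integer parts of a sequence of slopes to mutate an exceptional basis into one whose elements have rank $0$ or $1$. This step needs no assumption on the signature, so it also gives a normal form for genus one Lefschetz fibrations over discs with parabolic total monodromy.
\end{abstract}

\maketitle

\section{Introduction}

Pseudolattices were introduced by Kuznetsov \cite{Kuz} to isolate the numerical content of work of Perling \cite{Per} and others on exceptional collections on surfaces. Restriction from a rational surface to a smooth anticanonical curve gives a homomorphism between two pseudolattices, whose properties were axiomatized by Harder and Thompson \cite{HT} under the name \emph{quasi del Pezzo homomorphism}. Their main theorem \cite[Theorem 3.25]{HT} says that each such homomorphism, together with its exceptional basis, may be mutated into a standard model coming from $\bP^1 \times \bP^1$ or from a blow-up of $\bP^2$.

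The proof in \cite{HT}, which is the only one known to us, is a minimal model program. Elements of rank zero are supplied by \cite[Corollary 4.22]{Kuz}, whose proof passes through helices, toric systems and the convex geometry of their fans. A contraction theorem removes these elements one at a time. The pseudolattices that remain are identified using the Markov equation \cite{Mar,BP} in rank $3$, and the classification of de Thanhoffer de Volcsey and Van den Bergh \cite{dTVdB} in rank $4$.

In this paper we prove the same theorem (Theorem \ref{thm:main}) using none of these results. An exceptional basis is recorded by its image, a sequence of primitive vectors in $\bZ^2$ for which the product of the associated Dehn twists fixes a given vector. We mutate this sequence until the sum of the absolute values of the ranks is minimal. If some rank were still at least $2$, we would obtain a cyclic sequence of rational numbers whose integer parts never increase and sometimes decrease, which is absurd (Proposition \ref{prop:rank}). So all ranks are $0$ or $1$. The signature hypothesis then becomes a condition on a tridiagonal integer matrix, and one orthogonal splitting leaves two possibilities (Proposition \ref{prop:weights}). The saving comes from using primitivity at the outset: the results of \cite{Kuz,dTVdB} do not assume it, and so must solve harder problems.

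Several of our ingredients are borrowed. Minimizing a norm built from the ranks is the strategy of Perling \cite{Per} and Kuznetsov \cite{Kuz}. The vectors $\ell_j$ in Proposition \ref{prop:rank} are a version of their fan, and the classes $D_i$ in Lemma \ref{lem:reduced} are part of a toric system; both notions go back to Hille and Perling \cite{HP}, and the signature condition is already applied to toric systems in \cite{Per,Kuz}. The description of this fan through the dual exceptional collection appears in recent work of Nordskova and Van den Bergh \cite{NVdB} and of Bousseau, Bridgeland, and Giovenzana \cite{BBG}. Descent on products of Dehn twists, with word length in place of rank, is the method of Livn\'{e} and Moishezon \cite{Moi}; see \cite{CVM,Ore} for algorithms that list representatives of all factorizations of a given element. Also closely related is the classification of $T$-polygons up to mutation \cite{KNP,Lut}. The argument with integer parts is, as far as we know, new.
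\medskip

The paper is organized in three further sections. Section \ref{sec:pseudolattices} recalls the definitions and translates the problem into one about vectors in $\bZ^2$. Section \ref{sec:qdp} bounds the ranks and deduces the classification. Section \ref{sec:fibrations} records what the bound on ranks says about Lefschetz fibrations.

\section{Pseudolattices and Dehn Twists}\label{sec:pseudolattices}

The material in this section comes from \cite{Kuz,HT}. We include proofs of the few facts that we need.

\subsection{Quasi del Pezzo homomorphisms}

A \emph{pseudolattice} is a free abelian group $\rG$ of finite rank with a nondegenerate integral bilinear form $\langle \cdot,\cdot \rangle$. A basis $e_\bullet = (e_1,\ldots,e_n)$ is \emph{exceptional} if $\langle e_i,e_i \rangle = 1$ for all $i$ and $\langle e_i,e_j \rangle = 0$ for $i > j$. A \emph{mutation} is the replacement
\[(e_i,e_{i+1}) \longmapsto (e_{i+1} - \langle e_i,e_{i+1} \rangle e_i,\ e_i)\]
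of two consecutive elements, or its inverse; the result is again an exceptional basis. Two exceptional bases are \emph{equivalent} if they are related by mutations and changes of sign of their elements (see Remark \ref{rem:signs}).

A primitive element $\bp \in \rG$ is \emph{point-like} if $\langle \bp,\bp \rangle = 0$, if $\langle u,\bp \rangle = \langle \bp,u \rangle$ for all $u \in \rG$, and if the form is symmetric on $\bp^{\perp}$. We then put $\rank(u) := \langle u,\bp \rangle$, which is a nonzero linear function by nondegeneracy, and give $\bp^\perp$ the symmetric form $u \cdot u' := -\langle u,u' \rangle$. The quotient $\NS(\rG) := \bp^{\perp}/\bZ\bp$ is the \emph{N\'{e}ron-Severi lattice}.

Let $\rE := \bZ a \oplus \bZ b$, with the skew-symmetric form for which $\langle b,a \rangle = 1$.

\begin{definition}\label{def:qdp} \cite[Definition 3.7]{HT}
Let $f \colon \rG \to \rE$ be a group homomorphism with a right adjoint $r$, so that $\langle f(u),v \rangle = \langle u,r(v) \rangle$, and suppose that $T_f := \mathrm{id} - fr$ and $C_f := \mathrm{id} - rf$ are invertible. Then $f$ is a \emph{quasi del Pezzo homomorphism}, with respect to the basis $(a,b)$, if
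\begin{enumerate}
\item $\bp := r(a)$ is point-like;
\item $\langle u',u \rangle = \langle u,C_f(u') \rangle$ for all $u,u' \in \rG$;
\item $\rG$ has an exceptional basis $e_\bullet$ with every $f(e_i)$ primitive;
\item the signature of $\NS(\rG)$ is $(1,\rank(\NS(\rG)) - 1)$.
\end{enumerate}
\end{definition}

For $v_1,\ldots,v_n \in \rE$, let $\rZ(v_1,\ldots,v_n)$ be the pseudolattice with a \emph{standard} exceptional basis $(z_1,\ldots,z_n)$ satisfying $\langle z_i,z_j \rangle = \langle v_i,v_j \rangle$ for $i<j$. It maps to $\rE$ by $z_i \mapsto v_i$.

\subsection{Sequences of vectors}

The \emph{Dehn twist} along $v \in \rE$ is the isometry
\[\tau_v(w) := w - \langle v,w \rangle v\]
of $\rE$. It fixes $v$, and $g\tau_vg^{-1} = \tau_{g(v)}$ for any isometry $g$. Two sequences in $\rE$ are \emph{equivalent}, written $\sim$, if they are related by changes of sign of their terms and by the mutually inverse moves
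\begin{equation}\label{eq:moves}
(v,w) \longmapsto (\tau_v(w),v), \qquad (v,w) \longmapsto (w,\tau_w^{-1}(v))
\end{equation}
on consecutive terms. Equivalence preserves both the product $\tau_{v_1}\cdots\tau_{v_n}$ and the primitivity of the terms. We put $\rank(v) := \langle v,a \rangle$, the coefficient of $b$ in $v$. In the setting of Definition \ref{def:qdp} we have $\rank(u) = \rank(f(u))$, by adjunction.

\begin{lemma}\label{lem:dictionary}
Let $f\colon \rG \to \rE$ be a quasi del Pezzo homomorphism, let $e_\bullet$ be an exceptional basis of $\rG$, and put $v_i := f(e_i)$.
\begin{enumerate}
\item The map $e_i \mapsto z_i$ identifies $f$ with $\rZ(v_1,\ldots,v_n) \to \rE$, and mutations of $e_\bullet$ act on $v_\bullet$ by the moves \eqref{eq:moves}.
\item $T_f = \tau_{v_1}\cdots\tau_{v_n}$ and $T_f(a) = a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjunction and Definition \ref{def:qdp}(2) give
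\begin{equation}\label{eq:skew}
\langle f(u),f(u') \rangle = \langle u,u' - C_f(u') \rangle = \langle u,u' \rangle - \langle u',u \rangle.
\end{equation}
Hence $\langle e_i,e_j \rangle = \langle v_i,v_j \rangle$ for $i<j$, which proves (1).

For (2), let $w \in \rE$, write $r(w) = \sum_j k_je_j$, and put $w^{(i)} := w - \sum_{j>i}k_jv_j$. Then
\[\langle v_i,w \rangle = \langle e_i,r(w) \rangle = k_i + \sum_{j>i}k_j\langle v_i,v_j \rangle,\]
so $k_i = \langle v_i,w^{(i)} \rangle$ and $w^{(i-1)} = \tau_{v_i}(w^{(i)})$. As $w^{(n)} = w$ and $w^{(0)} = T_f(w)$, the product formula follows. Next, $\langle f(\bp),a \rangle = \langle \bp,\bp \rangle = 0$, so $f(\bp) = ca$ for some $c \in \bZ$. Taking $u' = \bp$ in \eqref{eq:skew} gives $c\rank(u) = 0$ for all $u$. Thus $c = 0$ and $T_f(a) = a - f(\bp) = a$.
\end{proof}

\section{The Classification}\label{sec:qdp}

Define the \emph{norm} of a sequence $(v_1,\ldots,v_n)$ in $\rE$ to be $\sum_j |\rank(v_j)|$, and call the sequence \emph{minimal} if no equivalent sequence has smaller norm. Every equivalence class contains a minimal sequence, so these are the sequences that we need to understand.

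\subsection{Bounding the ranks}

The following proposition is the main step of the proof.

\begin{proposition}\label{prop:rank}
Let $(v_1,\ldots,v_n)$ be a minimal sequence of primitive vectors with $\tau_{v_1}\cdots\tau_{v_n}(a) = \pm a$. Then $|\rank(v_j)| \leq 1$ for all $j$.
\end{proposition}

\begin{proof}
Change signs so that $\rho_j := \rank(v_j) \geq 0$ for all $j$. Let $\rho = \rho_i$ be the largest of these ranks, and suppose that $\rho \geq 2$. Put $g_0 := \mathrm{id}$ and
\[g_j := \tau_{v_1}\cdots\tau_{v_j}, \qquad \ell_j := g_j(a), \qquad w_j := g_{j-1}(v_j) = g_j(v_j).\]
The vectors $\ell_0,\ldots,\ell_n$ and $w_1,\ldots,w_n$ are primitive, $\ell_n = \pm\ell_0$, and
\begin{equation}\label{eq:polygon}
\langle w_j,\ell_{j-1} \rangle = \langle w_j,\ell_j \rangle = \rho_j, \qquad \ell_j = \ell_{j-1} - \rho_jw_j.
\end{equation}
Choose integral coordinates on $\rE$ in which $w_i = (1,0)$ and $\langle (x,y),(x',y') \rangle = xy' - yx'$, and write $\ell_j = (x_j,y_j)$.

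Let $0 \leq j \leq n$. The moves \eqref{eq:moves} slide $v_i$ to the right past $v_{i+1},\ldots,v_j$ if $j \geq i$, or to the left past $v_{i-1},\ldots,v_{j+1}$ if $j < i$, without altering any other vector. In both cases $v_i$ turns into $g_j^{-1}(w_i)$, which has rank $\langle w_i,\ell_j \rangle = y_j$. So minimality gives
\[|y_j| \geq \rho \geq 2 \qquad \text{for all } 0 \leq j \leq n.\]
As $\ell_j$ is primitive, the slope $s_j := x_j/y_j$ is therefore not an integer.

We now compare $\lfloor s_j \rfloor$ with $\lfloor s_{j-1} \rfloor$. Write $w_j = (\alpha,\beta)$. If $\beta = 0$, as happens for $j = i$, then $\alpha = \pm 1$ and \eqref{eq:polygon} gives $y_{j-1} = y_j = \alpha\rho_j = x_{j-1} - x_j$. Thus $s_j = s_{j-1} - 1$.

If $\beta \neq 0$, we claim that $\lfloor s_j \rfloor = \lfloor s_{j-1} \rfloor$. Otherwise some integer $N$ lies strictly between $s_{j-1}$ and $s_j$. By \eqref{eq:polygon}, the integer $\alpha - \beta N$ then lies strictly between
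\[\alpha - \beta s_{j-1} = \frac{\rho_j}{y_{j-1}} \qquad \text{and} \qquad \alpha - \beta s_j = \frac{\rho_j}{y_j}.\]
Both of these numbers have absolute value at most $1$. So $\alpha - \beta N = 0$, and $y_{j-1}$, $y_j$ have opposite signs. Primitivity of $w_j = (\beta N,\beta)$ forces $\beta = \pm 1$, and we reach the contradiction
\[2\rho \leq |y_{j-1} - y_j| = \rho_j|\beta| \leq \rho.\]

Hence $\lfloor s_j \rfloor$ never increases with $j$, and it decreases at $j = i$. This is impossible, since $s_n = s_0$.
\end{proof}

Write $[p] := pa + b$, so that $\langle [p],[p'] \rangle = p' - p$. Up to sign, a primitive vector of rank $0$ or $\pm 1$ is $a$ or some $[p]$. From $\tau_a([p]) = [p+1]$, $\tau_{[p]}(a) = -[p-1]$ and $\tau_{[p]}([p+2]) = -[p-2]$ we obtain
\begin{align}
(a,[p]) &\sim ([p+1],a), \label{eq:commute}\\
([p],a) &\sim ([p-1],[p]), \label{eq:blowup}\\
([p],[p+2]) &\sim ([p-2],[p]). \label{eq:shift}
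\end{align}

\begin{definition}
A sequence is \emph{reduced} if it is minimal and has the form
\[([p_1],\ldots,[p_m],a,\ldots,a).\]
Its \emph{weights} are the integers $c_i := p_{i+1} - p_i - 2$, for $1 \leq i < m$.
\end{definition}

\begin{corollary}\label{cor:reduced}
Every sequence of primitive vectors with $\tau_{v_1}\cdots\tau_{v_n}(a) = \pm a$ is equivalent to a reduced sequence. No weight of a reduced sequence equals $-1$.
\end{corollary}

\begin{proof}
Pass to a minimal sequence, apply Proposition \ref{prop:rank}, adjust signs, and move the copies of $a$ to the end by \eqref{eq:commute}, which preserves the norm. A weight $-1$ would allow us to lower the norm by \eqref{eq:blowup}.
\end{proof}

\subsection{Chains}

It remains to use the signature condition. Here a \emph{lattice} is a free abelian group of finite rank with a possibly degenerate integral symmetric form, and $n_+$ denotes the number of positive entries in a diagonalization of this form over $\mathbb{R}$.

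\begin{definition}
A \emph{chain} is a lattice with a basis $D_1,\ldots,D_k$ such that $D_i \cdot D_{i+1} = \pm 1$ and $D_i \cdot D_j = 0$ for $|i-j| > 1$. Its \emph{weights} are the integers $D_i^2$.
\end{definition}

\begin{lemma}\label{lem:chain}
Let $\Lambda$ be a degenerate chain with no weight equal to $-1$. Then some weight is $0$ or $1$. If $\Lambda$ is also negative semidefinite, then it has rank $1$ and weight $0$.
\end{lemma}

\begin{proof}
Let $\sum_j t_jD_j \neq 0$ be orthogonal to $\Lambda$, put $t_0 = t_{k+1} = 0$, and let $i$ be the first index at which $|t_i|$ is maximal. Pairing with $D_i$ gives $|t_iD_i^2| \leq |t_{i-1}| + |t_{i+1}| < 2|t_i|$, so $D_i^2 \in \{0,1\}$. If $\Lambda$ is negative semidefinite then $D_i^2 = 0$. An isotropic vector in a semidefinite lattice is orthogonal to everything, so $D_i$ has no neighbours.
\end{proof}

\begin{lemma}\label{lem:reduced}
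Let $f\colon \rG \to \rE$ be a quasi del Pezzo homomorphism and let $e_\bullet$ be an exceptional basis whose image is reduced, with weights $c_1,\ldots,c_{m-1}$. Then the elements $D_i := e_{i+1} - e_i$, for $1 \leq i < m$, span a degenerate chain $\Lambda \subset \bp^{\perp}$ with weights $c_i$ and $n_+(\Lambda) = 1$.
\end{lemma}

\begin{proof}
The elements $e_1,\ldots,e_m$ have rank $1$ and the others have rank $0$, so $\bp^{\perp}$ has basis $D_1,\ldots,D_{m-1},e_{m+1},\ldots,e_n$. By Lemma \ref{lem:dictionary}(1) we have $D_i^2 = \langle e_i,e_{i+1} \rangle - 2 = c_i$. For $j>i$, exceptionality shows that $D_j \cdot D_i = \langle e_j,e_{i+1} \rangle$, which is $1$ if $j = i+1$ and $0$ otherwise. It also shows that each $e_j$ with $j>m$ has square $-1$ and is orthogonal to the preceding members of our basis. So $\bp^\perp$ is the orthogonal sum of $\Lambda$ and a negative definite lattice. Finally, $\bp^{\perp}$ is degenerate because it contains $\bp$, and $n_+(\bp^{\perp}) = 1$ by Definition \ref{def:qdp}(4).
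\end{proof}

\begin{proposition}\label{prop:weights}
Let $f\colon \rG \to \rE$ be a quasi del Pezzo homomorphism. Any exceptional basis as in Definition \ref{def:qdp}\textup{(3)} is equivalent to one whose image is reduced, with weights $(1,1)$ or $(0,0,0)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dictionary} and Corollary \ref{cor:reduced} we may assume that the image is reduced. The chain $\Lambda$ of Lemma \ref{lem:reduced} is degenerate with $n_+(\Lambda) = 1$, so it has rank at least $2$. Moreover, if $\rN \subset \Lambda$ is unimodular with $n_+(\rN) = 1$, then $\Lambda = \rN \oplus \rN^{\perp}$, so $\rN^{\perp}$ is degenerate and negative semidefinite. We choose $\rN$ so that $\rN^\perp$ is again a chain. In the two bases below, any vector involving an index outside $\{1,\ldots,m-1\}$ is to be omitted.

\textbf{Case 1: no weight is $0$.} By Lemma \ref{lem:chain}, $c_i = 1$ for some $i$. Take $\rN := \bZ D_i$. Then $\rN^{\perp}$ is a chain with basis
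\[D_1,\ \ldots,\ D_{i-2},\ D_{i-1} - D_i,\ D_{i+1} - D_i,\ D_{i+2},\ \ldots,\ D_{m-1},\]
in which the two modified vectors have product $-1$ and weights $c_{i-1} - 1$ and $c_{i+1} - 1$. No $c_j$ is $0$ or $-1$, so no weight of $\rN^{\perp}$ is $-1$. By Lemma \ref{lem:chain}, $\rN^{\perp}$ has rank $1$ and weight $0$. So $\Lambda$ has weights $(1,1)$.

\textbf{Case 2: some weight $c_j$ is $0$.} By \eqref{eq:shift} we may add the same arbitrary even integer to $p_j$ and $p_{j+1}$, and the sequence stays reduced. This changes a chosen neighbour of $c_j$ by an arbitrary even integer. That weight can never become $-1$, so it is even and we can make it $0$. We may therefore assume that $c_i = c_{i+1} = 0$ for some $i$. Take $\rN$ to be the hyperbolic plane spanned by $D_i$ and $D_{i+1}$. Then $\rN^{\perp}$ is a chain with basis
\[D_1,\ \ldots,\ D_{i-2},\ D_{i-1} - D_{i+1},\ D_{i+2} - D_i,\ D_{i+3},\ \ldots,\ D_{m-1},\]
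in which the two modified vectors have product $-1$ and weights $c_{i-1}$ and $c_{i+2}$. Again no weight is $-1$, so $\rN^{\perp}$ has rank $1$ and weight $0$ by Lemma \ref{lem:chain}. So $\Lambda$ has weights $(0,0,0)$.
\end{proof}

\subsection{The standard models}

We can now read off \cite[Theorem 3.25]{HT}.

\begin{theorem}[Harder and Thompson]\label{thm:main}
Let $f\colon \rG \to \rE$ be a quasi del Pezzo homomorphism with respect to $(a,b)$, and let $e_\bullet = (e_1,\ldots,e_n)$ be any exceptional basis of $\rG$ with every $f(e_i)$ primitive. One can replace $e_\bullet$ by an equivalent basis, and compose $f$ with an automorphism $\begin{psmallmatrix} 1 & k \\ 0 & 1 \end{psmallmatrix}$ of $\rE = \bZ a \oplus \bZ b$, so that $(f,e_\bullet)$ becomes one of the following, with its standard exceptional basis:
\begin{itemize}
\item $\rZ(b,3a+b,6a+b,a,\ldots,a) \to \rE$, where $n \geq 3$;
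\item $\rZ(b,2a+b,2a+b,4a+b) \to \rE$, where $n = 4$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dictionary}(1) it is enough to bring the image of $e_\bullet$ into one of these two forms. Take $e_\bullet$ as in Proposition \ref{prop:weights}. The automorphism $\begin{psmallmatrix} 1 & k \\ 0 & 1 \end{psmallmatrix}$ fixes $a$, sends $[p]$ to $[p+k]$ and preserves minimality, so we may assume that $p_1 = 0$. If the weights are $(1,1)$, the image is $([0],[3],[6],a,\ldots,a)$, which is the first model.

If the weights are $(0,0,0)$, the image is $([0],[2],[4],[6],a,\ldots,a)$, and \eqref{eq:shift} turns it into $([0],[2],[2],[4],a,\ldots,a)$. For $n = 4$ this is the second model. For $n > 4$, two applications of \eqref{eq:blowup} and one of \eqref{eq:commute} give
\[([2],[4],a) \sim ([2],[3],[4]) \sim ([3],a,[4]) \sim ([3],[5],a).\]
The resulting sequence $([0],[2],[3],[5],a,\ldots,a)$ has the same norm as before, so it is reduced. It has a weight $-1$, contradicting Corollary \ref{cor:reduced}.
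\end{proof}

The two models with $n=4$ are distinct, since the first is surjective and the second has image $2\bZ a \oplus \bZ b$. Multiplying out the Dehn twists in either model gives $T_f = \begin{psmallmatrix} 1 & n-12 \\ 0 & 1 \end{psmallmatrix}$, as in \cite[Corollary 3.26]{HT}.

\begin{remark}\label{rem:signs}
Changes of sign are left implicit in the statement of \cite[Theorem 3.25]{HT}, but they are used in its proof (see the proof of \cite[Theorem 3.17]{HT}), and they cannot be avoided. Indeed, the terms of $(-b,3a+b,6a+b)$ are all congruent to $\pm b$ modulo $3$, so the moves \eqref{eq:moves} only permute their residues, and one rank always remains congruent to $-1$.
\end{remark}

\section{Genus $1$ Lefschetz Fibrations}\label{sec:fibrations}

Consider a genus $1$ Lefschetz fibration over a disc whose vanishing cycles are homologically nontrivial, and identify the first homology of a boundary fibre with $\rE$. A system of vanishing paths determines a sequence of primitive classes $v_1,\ldots,v_n$, each defined up to sign. The total monodromy is $\tau_{v_1}\cdots\tau_{v_n}$, and the Hurwitz moves are the moves \eqref{eq:moves}; see \cite[Section 4.1]{HT}. In this language, Corollary \ref{cor:reduced} gives the following.

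\begin{corollary}\label{cor:fibrations}
Suppose that the total monodromy is $\pm\begin{psmallmatrix} 1 & -d \\ 0 & 1 \end{psmallmatrix}$ in the basis $(a,b)$, for some $d \in \bZ$. Then, after Hurwitz moves, the vanishing cycles have classes $p_1a+b,\ldots,p_ma+b,a,\ldots,a$, for some $m \geq 0$ and $p_i \in \bZ$.
\end{corollary}

\begin{remark}
No relation between $n$ and $d$ is assumed here, so the corollary applies to the defective Landau-Ginzburg models of \cite[Remark 4.18]{HT}, for which the signature condition fails. In this generality the total monodromy and the number of singular fibres do not determine the fibration. Degtyarev \cite{Deg} has shown that, in $\mathrm{PSL}(2,\bZ)$, the element $\tau_a^{6-5n}$ has exponentially many factorizations into $n$ Dehn twists, up to Hurwitz moves and global conjugation.
\end{remark}

\end{document}
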